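\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Lup}{\overline{\Lambda}}
\newcommand{\Llo}{\underline{\Lambda}}
\newcommand{\eps}{\varepsilon}

\title{Branching random walk with infinite progeny mean: a strong law for every progeny distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a counterpart of the Hammersley--Kingman--Biggins theorem for branching random walks whose progeny distribution has infinite mean and is otherwise arbitrary. For a class of displacement laws that includes lognormal, Weibull and Gaussian tails, the rightmost position in generation $n$ is almost surely asymptotic to a function of $n$ and the size of that generation. This function is the value of a deterministic optimal savings problem. We solve the problem in several regimes, including progeny tails of index one, where new growth rates and constants appear. For displacements bounded above and regularly or rapidly varying at their endpoint, we find the asymptotics of the lag of the rightmost particle, again for every progeny distribution with infinite mean.
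\end{abstract}

\maketitle

\section{Introduction}

A branching random walk (BRW) describes a population that reproduces and moves on the real line. At time zero there is one particle, at the origin. At each later time every particle is replaced by a random number of children, and each child is displaced from its parent by a random amount. All family sizes and displacements are independent. The family sizes follow a common progeny distribution, and the displacements have a common distribution function $F$.

The genealogy is a Galton--Watson tree $\mathbb{T}$. Let $D_n$ be its $n$-th generation and $Z_n=|D_n|$. If $v\in D_n$ has ancestral line $v_0,\dots,v_n=v$, and $X_u$ denotes the displacement of $u$, then the position of $v$ is $S_v=X_{v_1}+\dots+X_{v_n}$. We study the growth of
\[
M_n=\max_{v\in D_n}S_v
\]
when $\EE Z_1=\infty$.

\medskip
{\bf Literature review:}

If $\EE Z_1<\infty$ and the right tail of $F$ has an exponential moment, then $M_n/n$ converges almost surely on survival. This is the theorem of Hammersley, Kingman and Biggins \cite{Ham,Kin,Big}. It gives the limit by a single variational formula and needs no regularity of the progeny distribution. Convergence in law of the centred maximum is due to A\"id\'ekon \cite{Aid}. Heavier displacement tails are treated in \cite{Dur,Gan,BDGP}.

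When $\EE Z_1=\infty$, the expected particle counts behind this formula are infinite. Moreover, $Z_n$ can grow barely faster than exponentially, or like a tower of exponentials, or alternate between such rates; see Grey \cite{Grey} and Schuh and Barbour \cite{SB}. The sharp results on $M_n$ that we know of assume that $\PP(Z_1>x)$ is close to a power $x^{-\alpha}$ with $0<\alpha<1$. Under a precise condition of this kind, Davies \cite{Dav} showed that $\alpha^n\log Z_n$ converges.

The closest work is that of Ray, Hazra, Roy and Soulier \cite{RHRS}, who assume Davies' condition. For regularly varying displacements they obtain a Poisson limit for the extremes. When $K=-\log(1-F)$ is regularly varying they find the almost sure asymptotics of $M_n$. They do the same for some of the laws for which the inverse of $K$ is slowly varying, and leave the others open.

For displacements bounded above, the problem is that of the first birth in generation $n$ of an age-dependent process. Extending results of Bramson \cite{Bra} and Dekking and Host \cite{DH}, Amini, Devroye, Griffiths and Olver \cite{ADGO} proved a strong law for this time when the progeny tail is a power of index $\alpha\in(0,1)$. See \cite{AK} for an application to random graphs and \cite{Kom} for open problems. Pemantle and Peres \cite{PP} treated deterministic spherically symmetric trees of superexponential growth.

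\medskip
{\bf Main contributions:}

We give one formula for $M_n$ that is valid for every progeny distribution with infinite mean. The two distributions enter through
\begin{equation}\label{eq:HL}
H(y)=-\log\Big(1-\EE\big[(1-e^{-y})^{Z_1}\big]\Big),\qquad L(y)=F^{\leftarrow}(1-e^{-y}).
\end{equation}
Let $H_n$ be the $n$-th iterate of $H$, let $\Lambda=\max(L,0)$ with $\Lambda(0)=0$, and put
\begin{equation}\label{eq:V}
V_n=\sup\Big\{\sum_{k=1}^n\Lambda(c_k):\ c_k\ge0,\ \ H\big(c_1+H(c_2+\dots+H(c_n)\cdots)\big)\le H_n(\log Z_n)\Big\}.
\end{equation}
Suppose that the displacements are unbounded above, that their negative part is integrable, and that $L(y+\log y)\sim L(y)$. Our main result, Theorem~\ref{thm:main}, states that
\[
M_n/V_n\longrightarrow1\qquad\text{almost surely on survival}.
\]
It follows from two-sided bounds, Theorem~\ref{thm:bounds}, which need no regularity of either distribution.

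The formula can be read as follows. A set of $e^y$ particles has roughly $e^{H^{-1}(y)}$ children. Keeping only the children displaced by at least $L(c)$ divides this number by $e^c$. So the logarithm of the population is a capital which grows by the map $H^{-1}$, and spending an amount $c$ of it buys a displacement $L(c)$. Thus \eqref{eq:V} is a savings problem of the type introduced by Ramsey \cite{Ram}.

In Section~\ref{sec:rates} we evaluate $V_n$. For standard Gaussian displacements we obtain the following almost sure equivalents.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{tail }\PP(Z_1>x)&\text{equivalent of }M_n\\\hline
\asymp x^{-1}&n\sqrt{2\log n}\\
\asymp x^{-1}e^{\sqrt{\log x}}&\frac{\sqrt2}{3}\,n^{3/2}\\
=x^{-\alpha+o(1)},\ 0\le\alpha<1&\sqrt{2(1-\alpha)^{-1}\log Z_n}
\end{array}
\]
The first two lines belong to a family of regimes, not covered by \cite{RHRS}, in which a positive fraction of all generations contributes. The last line was known under Davies' condition. We also settle the slowly varying cases left open in \cite{RHRS}.

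In Section~\ref{sec:bounded} the displacements have a finite upper endpoint $x^*$. For every progeny distribution with infinite mean and every $F$ that varies regularly or rapidly at $x^*$, we determine the first order of $nx^*-M_n$ in the non-explosive case.

The lower bounds on $M_n$ use thresholds that depend on the generation, as do the selection and thinning arguments of \cite{RHRS,Kom}. The main new tool is Lemma~\ref{lem:ville}. It is a nonlinear substitute for the first moment method, which controls all paths of the tree at once and involves no moment of $Z_1$.

\subsection*{Notation}
We write $F^{\leftarrow}(p)=\inf\{x:F(x)\ge p\}$, $x_+=\max(x,0)$ and $x^-=\max(-x,0)$. Almost sure statements about the BRW are made on the event that $\mathbb{T}$ survives, and the constants implicit in them may be random. We realise the displacements as $X_v=L(Y_v)$, where the \emph{marks} $Y_v$ are independent standard exponential variables, independent of $\mathbb{T}$. Likewise $X_i=L(Y_i)$, $i\geq 1$, is a generic i.i.d.\ sequence. The $\sigma$-algebra $\cF_k$ is generated by the tree and the marks up to generation $k$. Potter's bounds, the uniform convergence theorem and Karamata's theorems are used in their standard forms \cite[Chapter 1]{BGT}.

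\section{Branching process with arbitrary infinite-mean progeny}\label{sec:bp}

The following assumption is in force throughout.

\begin{assumption}\label{ass:Z}
$Z_1$ is almost surely finite and $\EE Z_1=\infty$.
\end{assumption}

Let $h(s)=1-\EE(1-s)^{Z_1}$ for $s\in[0,1]$, so that $H(y)=-\log h(e^{-y})$. The iterates of $h$ are $h_n(s)=1-\EE(1-s)^{Z_n}$. The function $h$ is continuous, strictly increasing and concave, with $h(0)=0$ and $h'(0)=\infty$. Extend $H$ by $H(y)=H(0)$ for $y<0$. Then $H\geq0$, $H$ is strictly increasing and unbounded on $[0,\infty)$, and
\[
a(y):=y-H(y)\quad\text{is nondecreasing and tends to }\infty.
\]
In particular $H$ is $1$-Lipschitz. The only zero of $a$ is $y_*=-\log\varrho$, where $\varrho$ is the survival probability. Writing $H_{-k}$ for the iterates of the inverse of $H|_{[0,\infty)}$, we get
\begin{equation}\label{eq:superlinear}
H_{-k}(y)/k\to\infty\qquad\text{for every }y>y_*.
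\end{equation}
Since $1-(1-s)^z$ lies between $\frac12(sz\wedge1)$ and $sz\wedge1$ for integers $z\ge0$,
\begin{equation}\label{eq:m}
a(y)=m(y)+O(1),\qquad\text{where } m(y):=\log\EE[Z_1\wedge e^y].
\end{equation}

For $c\in\mathbb{R}^n$ define
\[
\cH(c_1,\dots,c_n)=H\big(c_1+\cH(c_2,\dots,c_n)\big),\qquad\cH(\emptyset)=0.
\]
A \emph{plan} is a vector $c\in[0,\infty)^n$. Conditioning on the first generation shows that, for every plan,
\begin{equation}\label{eq:perc}
\PP\big(\exists v\in D_n:\ Y_{v_k}\ge c_k\text{ for }1\le k\le n\big)=e^{-\cH(c)}.
\end{equation}
A plan satisfies $\cH(c)\le y_0$ if and only if the \emph{capital}
\begin{equation}\label{eq:capital}
y_k=H_{-1}(y_{k-1})-c_k,\qquad1\le k\le n,
\end{equation}
is well defined and nonnegative. We call a plan \emph{admissible} if $\cH(c)\le H_n(\log Z_n)$. The first lemma says that spending may always be postponed.

\begin{lemma}\label{lem:postpone}
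If $c,c'\in\mathbb{R}^n$ and $\sum_{i\le j}c'_i\le\sum_{i\le j}c_i$ for all $j$, then $\cH(c')\le\cH(c)$. Consequently every admissible plan satisfies
\begin{equation}\label{eq:budget}
c_1+\dots+c_k+\cH(c_{k+1},\dots,c_n)\le H_{n-k}(\log Z_n),\qquad1\le k\le n.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta_j=\sum_{i\le j}(c_i-c'_i)\ge0$. We show by downward induction that
\[
\cH(c'_{j+1},\dots,c'_n)\le\cH(c_{j+1},\dots,c_n)+\Delta_j.
\]
This is clear for $j=n$. If it holds for $j$, then $c'_j+\cH(c'_{j+1},\dots,c'_n)\le c_j+\cH(c_{j+1},\dots,c_n)+\Delta_{j-1}$. Applying the nondecreasing $1$-Lipschitz map $H$ gives it for $j-1$. The case $j=0$ is the first assertion. For the second, take $c'=(0,\dots,0,c_1+\dots+c_k,c_{k+1},\dots,c_n)$ and invert $H_k$.
\end{proof}

The next lemma recovers the earlier generation sizes from $Z_n$. The martingale in its proof is the classical one of \cite{Hey,Grey,SB}.

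\begin{lemma}\label{lem:anchor}
Almost surely there are $y_*<\underline y\le\overline y<\infty$ such that, for all large $n$,
\begin{gather}
\underline y\le H_n(\log Z_n)\le\overline y,\label{eq:anchor0}\\
|H_{n-k}(\log Z_n)-\log Z_k|\le3\log n\qquad\text{for }1\le k\le n.\label{eq:anchor}
\end{gather}
\end{lemma}

\begin{proof}
Fix $u\in(0,\varrho)$ and define $s_n\downarrow0$ by $h_n(s_n)=u$. Then $N_n=(1-s_n)^{Z_n}$ is a bounded martingale with mean $1-u$. If $h_n(1/Z_n)\le u$, then $s_nZ_n\ge1$ and $1-N_n\ge1/2$. By Doob's inequality this occurs for some $n$ with probability at most $2u$.

If the tree survives and $h_n(1/Z_n)\ge u$ infinitely often, then $N_\infty\ge1/e$. Since $N_\infty=1$ on extinction, $\EE[N_\infty;\text{survival}]=\varrho-u$. So this event has probability at most $e(\varrho-u)$. Letting $u\downarrow0$ in the first bound and $u\uparrow\varrho$ in the second gives \eqref{eq:anchor0}.

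For \eqref{eq:anchor}, condition on $Z_k\geq1$ and use $\EE[(1-s)^{Z_n}\mid Z_k]=(1-h_{n-k}(s))^{Z_k}$. Let $t>0$. The event $\{Z_n\ge1,\ h_{n-k}(1/Z_n)\le t\}$ equals $\{Z_n\ge z\}$ for an integer $z$ with $h_{n-k}(1/z)\le t$. On it $1-(1-1/z)^{Z_n}\ge1/2$, so its conditional probability is at most $2tZ_k$. The event $\{Z_n\ge2,\ h_{n-k}(1/Z_n)\ge t\}$ is empty or equals $\{2\le Z_n\le z\}$ for an integer $z$ with $h_{n-k}(1/z)\ge t$. On it $(1-1/z)^{Z_n}\ge1/4$, so its conditional probability is at most $4e^{-tZ_k}$.

Take $t=n^{-3}/Z_k$ and $t=n^3/Z_k$ respectively, and sum over $k\le n$ and $n$. As $Z_n\to\infty$ on survival, the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{BRW with unbounded displacements}\label{sec:unbounded}

In this section and the next, $F(x)<1$ for all $x$, so that $L(y)\to\infty$.

\begin{assumption}\label{ass:F}
The displacement distribution satisfies
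\begin{itemize}
\item[(F1)] $L(y+\log y)/L(y)\to1$ as $y\to\infty$;
\item[(F2)] $\EE X_1^-<\infty$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:Z} and~\ref{ass:F}, $M_n/V_n\to1$ almost surely on survival.
\end{theorem}

We derive this from bounds that do not need Assumption~\ref{ass:F}. For a nondecreasing unbounded $U:[0,\infty)\to[0,\infty)$, let $V_n[U]$ be the supremum of $\sum_kU(c_k)$ over admissible plans. It is finite by \eqref{eq:budget}, and $V_n=V_n[\Lambda]$. Define the nondecreasing functions
\[
\Llo(y)=\Lambda\big((y-20\log(1+y))_+\big),\qquad\Lup(y)=\Lambda\big(y+20\log(1+y)\big).
\]

\begin{theorem}\label{thm:bounds}
Let Assumption~\ref{ass:Z} hold. Let $(b_n)$ be any positive nondecreasing deterministic sequence such that $X_1^-+\dots+X_n^-=O(b_n)$ almost surely. Then, almost surely on survival,
\[
(1-o(1))\,V_n[\Llo]-O(b_n)\le M_n\le(1+o(1))\,V_n[\Lup].
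\]
\end{theorem}

\noindent{\bf Comments and examples.}
Condition (F1) holds whenever $L$ is regularly or slowly varying, so it covers all the light right tails considered in \cite{RHRS}. It also holds for the lognormal law and for $K(x)=(\log x)^p$ with $p>1$.

The logarithm in (F1) is of the right order. Suppose that $L$ is convex with $L(0+)=0$. By superadditivity and \eqref{eq:budget}, $V_n=L(\log Z_n)$. Given $\mathbb{T}$, the events $\{\max_{v\in D_n}Y_v>\log Z_n+\log n\}$ are independent with probabilities asymptotic to $1/n$. Hence $M_n\ge L(\log Z_n+\log n)$ infinitely often. If $\PP(Z_1>x)\sim1/x$, then $\log Z_n\sim n\log n$ by \eqref{eq:free} below. So Theorem~\ref{thm:main} fails when $\liminf L(y+\frac12\log y)/L(y)>1$, for example when $L(y)=e^{y/\log y}$ for large $y$.

\medskip
We first show that spending $o(n)$ in total has a negligible effect.

\begin{lemma}\label{lem:cheap}
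Let $U$ be as above. Almost surely $V_n[U]/n\to\infty$. Moreover, for all large $n$, all integers $N\ge1$ and all $c\in[0,\infty)^n$,
\begin{equation}\label{eq:cheap}
\sum_ic_i\le\frac n{2N}\quad\Longrightarrow\quad\sum_iU(c_i)\le nU(1)+\frac{V_n[U]}N.
\end{equation}
\end{lemma}

\begin{proof}
Fix $A\ge1$ and put $k=\lceil n/2\rceil$. If the first $k$ entries of a plan $c$ vanish and its sum is at most $An$, then Lemma~\ref{lem:postpone} gives
\[
\cH(c)\le H_k\big(An+H_{n-k}(0)\big)\le H_k(An+y_*).
\]
For large $n$ this is at most $\underline y$, by \eqref{eq:superlinear}. All such plans are therefore admissible. In particular $V_n[U]\ge\lfloor n/2\rfloor U(A)$, and $A$ is arbitrary.

If $\sum c_i\le n/(2N)$, list the entries that are at least $1$ and repeat the list $N$ times. This gives at most $\lfloor n/2\rfloor$ numbers with sum at most $n$. Preceded by zeros, they form an admissible plan, which proves \eqref{eq:cheap}.
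\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:bounds}]
Applying (F1) a bounded number of times gives $\Llo(y)\sim\Lambda(y)\sim\Lup(y)$. So for every $\eps>0$, both $V_n[\Llo]$ and $V_n[\Lup]$ differ from $V_n$ by at most $\eps V_n+O(n)$. By (F2) we can take $b_n=n$, and $n=o(V_n)$ by Lemma~\ref{lem:cheap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}, lower bound]
An optimal plan depends on $Z_n$, so \eqref{eq:perc} does not apply to it. We replace it by a plan that starts in some generation $k$ and depends only on $Z_k$.

\emph{Step 1: plans started in generation $k$.} For $1\le k\le n$ let
\[
V_{k,n}=\sup\Big\{\sum_{i=k}^n\Lambda(c_i):\ c_i\ge0,\ c_k+\cH(c_{k+1},\dots,c_n)\le\log Z_k-\log n\Big\},
\]
with $\sup\emptyset=-\infty$. We claim that
\begin{equation}\label{eq:restart}
\max_{k\le n}V_{k,n}\ge(1-o(1))V_n[\Llo].
\end{equation}
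Let $c$ be admissible. If $\sum c_i<4\log n$, then $\sum\Llo(c_i)=o(V_n[\Llo])$ by Lemma~\ref{lem:cheap}. Otherwise let $k$ be the first index for which $c'_k:=c_1+\dots+c_k-4\log n\ge0$. By \eqref{eq:budget} and \eqref{eq:anchor}, the vector $(c'_k,c_{k+1},\dots,c_n)$ is allowed in $V_{k,n}$. If $c_k\ge\sqrt n$, then $c'_k\ge c_k-8\log c_k$, so $\Lambda(c'_k)\ge\Llo(c_k)$.

The entries not yet accounted for are $c_1,\dots,c_{k-1}$, together with $c_k$ if $c_k<\sqrt n$. Their sum is at most $4\log n+\sqrt n$. By Lemma~\ref{lem:cheap} they contribute $o(V_n[\Llo])$, uniformly in $c$. This proves \eqref{eq:restart}.

\emph{Step 2: negative displacements before generation $k$.} Fix $\eps\in(0,1/2)$ and choose $C$ so that
\begin{equation}\label{eq:neg}
\PP(X_1^-+\dots+X_j^->Cb_j\text{ for some }j)\le\eps.
\end{equation}
Call $u\in D_k$ \emph{bad} if $\sum_{i\le j}X_{u_i}^->Cb_j$ for some $j<k$, and \emph{good} otherwise. Let $\Theta_k$ be the proportion of bad particles in $D_k$, with $\Theta_k=\Theta_{k-1}$ if $Z_k=0$. The marks are independent of the tree, so $\EE\Theta_k\le\eps$.

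Given $\cF_k$ and a positive value of $Z_{k+1}$, the family sizes of the particles in $D_k$ are exchangeable. Each family therefore makes up an expected fraction $1/Z_k$ of $D_{k+1}$. Children of bad particles are bad, so $(\Theta_k)$ is a submartingale. Hence $\PP(\sup_k\Theta_k>1/2)\le2\eps$.

\emph{Step 3: realising the plans.} Condition on the tree up to generation $k$ and the marks up to generation $k-1$. This determines $V_{k,n}$ and the good particles of $D_k$. If $V_{k,n}>-\infty$, choose $(c_k,\dots,c_n)$, as a function of $Z_k$, that attains it within $1$.

By \eqref{eq:perc}, each $u\in D_k$ starts a line $u=v_k,\dots,v_n$ with $Y_{v_i}\ge c_i$ for all $i$ with probability at least $n/Z_k$. Take the lexicographically first such line. Given the subtree of $u$ and all the indicators of the threshold events, its marks are independent and distributed as $c_i+Y_i$. Since $L$ is nondecreasing, \eqref{eq:neg} shows that the negative parts of its displacements sum to at most $Cb_n$ with probability at least $1/2$.

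Thus, independently and with probability at least $n/(2Z_k)$, each $u\in D_k$ starts a line with $\sum_{i=k}^nX_{v_i}\ge V_{k,n}-1-Cb_n$. On $\{\Theta_k\le1/2\}$, the probability that no good particle does so is at most $e^{-n/4}$. This bound is summable over $k\le n$ and $n$. Outside an event of probability $2\eps$, we conclude that
\[
M_n\ge\max_{k\le n}V_{k,n}-1-2Cb_n\qquad\text{for all large }n.
\]
As $\eps$ is arbitrary, \eqref{eq:restart} completes the proof.
\end{proof}

The upper bound rests on the following inequality. It plays the role on the tree that Ville's inequality for positive supermartingales \cite{Vil} plays along one path.

\begin{lemma}\label{lem:ville}
Let $\cE_j=\cE_j(Y_1,\dots,Y_j)$, $0\le j\le n$, be a strictly positive supermartingale with $\cE_0=1$, and put $d_j=\log(\cE_j/\cE_{j-1})$. Write $\cE_j(v)$ and $d_j(v)$ for these functions evaluated along the ancestral line of $v$. Then, for $0\le k\le n$ and $x>0$,
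\[
\PP\Big(\exists v\in D_n:\ \log\cE_k(v)+\cH\big(d_{k+1}(v),\dots,d_n(v)\big)>\log Z_k+x\Big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
For $u\in D_j$ let $R_u$ be the maximum of $\cH(d_{j+1}(v),\dots,d_n(v))$ over the descendants $v\in D_n$ of $u$, with $\max\emptyset=-\infty$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:R}
\PP(R_u>z\mid\cF_j)\le e^{-z},\qquad z\in\mathbb{R}.
\end{equation}
For $j=n$ we have $R_u=0$, and \eqref{eq:R} holds.

Let $j<n$, and condition on $\cF_j$ and on the number of children of $u$. The variables $d_{j+1}(w)+R_w$, where $w$ ranges over these children, are independent. By the induction hypothesis and the supermartingale property, each exceeds $y\geq 0$ with probability at most
\[
e^{-y}\,\EE\big[e^{d_{j+1}(w)}\mid\cF_j\big]\le e^{-y}.
\]
If $R_u>H(y)$, at least one of them exceeds $y$. Averaging over the number of children gives
\[
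\PP(R_u>H(y)\mid\cF_j)\le h(e^{-y})=e^{-H(y)}.
\]
This is \eqref{eq:R} for $z\ge H(0)$. For $z<H(0)$, the left side of \eqref{eq:R} is at most $\PP(Z_1\ge1)=e^{-H(0)}\le e^{-z}$.

By \eqref{eq:R} and a union bound, the event in the lemma has probability at most $e^{-x}Z_k^{-1}\sum_{u\in D_k}\cE_k(u)$ given $\cF_k$, on $\{Z_k\geq1\}$. Given the tree, each $\cE_k(u)$ has mean at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}, upper bound]
We turn the marks along any path into an admissible plan, at a small loss.

\emph{Step 1: a supermartingale.} Let $g(y)=y-3\log(1+y)$. Fix $B\geq4$ so large that, for every $y>B$, we have $g(y)\ge y/2$, and $z=y-17\log(1+y)$ is positive and satisfies $z+20\log(1+z)\ge y$. For $b\ge B$ put $g_b(y)=g(y)\mathbf 1\{y>b\}$. Then
\[
\EE e^{g_b(Y_1)}\le1+\int_b^\infty(1+y)^{-3}\,dy\le e^{1/b^2}.
\]
So, for $n\ge B^2$, Lemma~\ref{lem:ville} applies to
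\[
\cE_j=\frac12\exp\Big(\sum_{i\le j}g_{\sqrt n}(Y_i)-\frac jn\Big)+\frac12\exp\Big(\sum_{i\le j}g_B(Y_i)-\frac j{B^2}\Big).
\]
Take $x=3\log n$, sum over $k\le n$, and use the Borel--Cantelli lemma and \eqref{eq:anchor}. Almost surely, for all large $n$, all $v\in D_n$ and $1\le k\le n$,
\begin{equation}\label{eq:allpaths}
\log\cE_k(v)-6\log n+\cH\big(d_{k+1}(v),\dots,d_n(v)\big)\le H_{n-k}(\log Z_n).
\end{equation}
It follows that a plan $c$ is admissible if, for some $v\in D_n$,
\begin{equation}\label{eq:criterion}
c_1+\dots+c_j\le(\log\cE_j(v)-6\log n)_+,\qquad1\le j\le n.
\end{equation}
Indeed, the zero plan is admissible. For any other such plan let $k$ be the first index with $c_k>0$. The partial sums of $c$ are at most those of
\[
d'=\big(0,\dots,0,\log\cE_k(v)-6\log n,d_{k+1}(v),\dots,d_n(v)\big).
\]
Applying $H_k$ to \eqref{eq:allpaths} gives $\cH(d')\le H_n(\log Z_n)$, and Lemma~\ref{lem:postpone} applies.

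\emph{Step 2: a plan for each path.} Fix $v\in D_n$ and write $Y_i=Y_{v_i}$. Call $i$ \emph{small} if $Y_i\le B$, \emph{medium} if $B<Y_i\le\sqrt n$, and \emph{large} if $Y_i>\sqrt n$. Let $\tau$ be the first index at which the sum of $g(Y_i)$ over medium $i\le\tau$ reaches $2n/B^2$, with $\tau=n$ if there is none. Set
\[
c_i=\begin{cases}g(Y_i)-7\log n,&i\text{ large},\\ g(Y_i),&i\text{ medium and }i>\tau,\\0,&\text{otherwise}.\end{cases}
\]
In the first two cases $c_i\ge Y_i-17\log(1+Y_i)>0$, so $X_{v_i}\le\Lup(c_i)$ by the choice of $B$.

For $j\le\tau$, the sum $c_1+\dots+c_j$ is either zero or at most
\[
\sum_{i\le j}g_{\sqrt n}(Y_i)-7\log n\le\log(2\cE_j(v))+1-7\log n.
\]
For $j>\tau$ it is at most
\[
\sum_{i\le j}g_B(Y_i)-2n/B^2\le\log(2\cE_j(v))-n/B^2.
\]
Hence \eqref{eq:criterion} holds once $n$ exceeds a constant depending only on $B$. The indices with $c_i>0$ then contribute at most $V_n[\Lup]$ to $S_v$.

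\emph{Step 3: the remaining indices.} The small indices contribute at most $n\Lambda(B)$. The marks of the medium indices $i\le\tau$ sum to at most $4n/B^2+2\sqrt n\le5n/B^2$ for large $n$. By \eqref{eq:cheap} these indices contribute at most $n\Lup(1)+V_n[\Lup]/N$, where $N=\lfloor B^2/10\rfloor$. All these bounds are uniform in $v$, and $n=o(V_n[\Lup])$. Therefore $\limsup M_n/V_n[\Lup]\le1+1/N$. Let $B\to\infty$.
\end{proof}

\section{Explicit growth rates}\label{sec:rates}

We now evaluate $V_n$. Recall $m(y)=\log\EE[Z_1\wedge e^y]$. For $r>1$ put $C_{0,r}=1$, and for $0<\beta<1$ put
\begin{equation}\label{eq:C}
C_{\beta,r}=\frac{\theta\,(r-1)^{1-1/r}}{1+r\theta}\left(\frac{\theta\,\Gamma(1+r\theta)}{\Gamma(2+\theta)\,\Gamma(1+(r-1)\theta)}\right)^{1/(r\theta)},\qquad\theta=\frac{1-\beta}\beta.
\end{equation}

\begin{theorem}\label{thm:rates}
Assume \textup{(F2)}, and let $K=-\log(1-F)$ be regularly varying with index $r\in(0,\infty)$. The following hold almost surely on survival.
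\begin{itemize}
\item[(a)] If $r<1$, then $M_n\sim L(\log Z_n)$ for every progeny distribution with infinite mean.
\item[(b)] If $r\ge1$ and $\PP(Z_1>x)=x^{-\alpha+o(1)}$ with $0\le\alpha<1$, then
\[
\frac{M_n}{L(\log Z_n)}\longrightarrow\begin{cases}\big(1-\alpha^{1/(r-1)}\big)^{1/r-1},&r>1,\\1,&r=1.\end{cases}
\]
\item[(c)] Let $r>1$, let $m$ be regularly varying with index $\beta\in[0,1)$, and choose $A_n\to\infty$ with $m(nA_n)\sim A_n$. Then
\[
\frac{M_n}{nL(A_n)}\longrightarrow C_{\beta,r}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The table in the introduction follows from $L(y)\sim\sqrt{2y}$ and $C_{1/2,2}=1/3$, with $A_n=\log n$ and $A_n=n$ in its first two lines. In (b), $L(\log Z_n)$ grows at least geometrically, and the same is true in (a) for these progeny laws. Theorem~\ref{thm:bounds} with $b_n=e^{\eps n}$ then allows (F2) to be weakened to $\EE\log(1+X_1^-)<\infty$. In this form (a) and (b) contain \cite[Theorem 4.2]{RHRS}.
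\end{remark}

Part (c) uses the following lemma, which is proved in the Appendix. We read $\eta^0$ as $1$.

\begin{lemma}\label{lem:ramsey}
Let $r>1$ and $0\le\beta<1$. Let $\cV(T)$ be the supremum of $\int_0^Tx(t)^{1/r}dt$ over integrable $x\ge0$ and absolutely continuous $\eta\ge0$ with $\eta(0)=0$ and $\eta'=\eta^\beta-x$. Then $\cV$ is continuous, $\cV(1)=C_{\beta,r}$, and the supremum is attained with $x$ continuous on $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The function $L$ is regularly varying with index $1/r$, so (F1) holds and it suffices to evaluate $V_n$. Terms of order $n$ are negligible by Lemma~\ref{lem:cheap}. Write $y=\log Z_n$. Admissible plans have $\sum c_i\le y$, and $(0,\dots,0,y)$ is admissible.

(a) Since $\Lambda(z)/z$ varies regularly with positive index, $\sup_{1\le z\le y}\Lambda(z)/z\sim\Lambda(y)/y$. Hence $\Lambda(y)\le V_n\le n\Lambda(1)+(1+o(1))\Lambda(y)$.

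(b) By \eqref{eq:m}, $H(z)/z\to\alpha$. Fix $\alpha'\in(\alpha,1)$. By \eqref{eq:budget}, $c_{n-j}\le H_j(y)\le(\alpha')^jy+O(1)$ uniformly in $j$. Potter's bound gives, for every $N\ge0$,
\begin{equation}\label{eq:old}
\sum_{N<j<n}\Lambda(c_{n-j})\le O(n)+2\Lambda(y)\sum_{j>N}\big(2(\alpha')^j\big)^{1/(2r)}.
\end{equation}
If $\alpha=0$, take $N=0$ and let $\alpha'\downarrow0$ to obtain $V_n\sim\Lambda(y)$.

If $\alpha>0$, fix $N$ and put $x_j=c_{n-j}/y$. The inequality $c_{n-N}+\cH(c_{n-N+1},\dots,c_n)\le H_N(y)$ is necessary for admissibility, and it is sufficient if the earlier entries vanish. Uniformly in $x_j\in[0,1]$, it reads $\sum_{j\le N}\alpha^{-j}x_j\le1+o(1)$. Also $\Lambda(xy)/\Lambda(y)\to x^{1/r}$ uniformly on $[0,1]$. Letting $N\to\infty$ and using \eqref{eq:old}, we find
\[
\frac{V_n}{\Lambda(y)}\to\sup\Big\{\sum_{j\ge0}x_j^{1/r}:\ x_j\geq0,\ \sum_{j\ge0}\alpha^{-j}x_j\le1\Big\}.
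\]
This equals $1$ for $r=1$. For $r>1$ it equals $(\sum_j\alpha^{j/(r-1)})^{1-1/r}$, by H\"older's inequality and its equality case.

(c) The function $\tilde a(z)=H_{-1}(z)-z=a(H_{-1}(z))$ is nondecreasing, and $\tilde a(z)\sim m(z)=o(z)$. Fix $z_0>y_*$ and put $z_k=H_{-k}(z_0)$. Then $\int_{z_{k-1}}^{z_k}dz/m(z)\to1$, and Karamata's theorem gives $z_k/m(z_k)\sim(1-\beta)k$. Thus
\begin{equation}\label{eq:free}
\frac{H_{-\lceil tn\rceil}(z_0)}{nA_n}\to((1-\beta)t)^{1/(1-\beta)},\qquad t>0.
\end{equation}
By \eqref{eq:anchor0} and monotonicity, this remains true with $H_n(\log Z_n)$ in place of $z_0$.

Start \eqref{eq:capital} at $y_0=H_n(\log Z_n)$, and set $\eta_k=y_k/(nA_n)$ and $x_k=c_k/A_n$. Then $\eta_0\to0$ and
\[
\eta_k=\eta_{k-1}+\frac{f_n(\eta_{k-1})-x_k}n,\qquad f_n(\eta):=\frac{\tilde a(nA_n\eta)}{A_n}.
\]
The functions $f_n$ are nondecreasing and converge to $\eta^\beta$ locally uniformly on $(0,\infty)$. Hence $f_n(\eta)\le\eta^\beta+o(1)$ uniformly on bounded sets. By \eqref{eq:free}, $\max_k\eta_k$ and $n^{-1}\sum x_k$ are bounded, uniformly over admissible plans. Uniform convergence and Potter's bound give $|\Lambda(A_nx)/L(A_n)-x^{1/r}|\le o(1)(1+x)$, uniformly in $x\ge0$. It therefore suffices to show that the supremum of $n^{-1}\sum x_k^{1/r}$ tends to $\cV(1)$.

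For the lower bound, fix a small $\delta>0$ and take an optimal pair $(x,\eta)$ for $T=1-2\delta$. Put $k_0=\lceil\delta n\rceil$ and $x_{k_0+j}=x(j/n)$ for $1\le j\le nT$, and let all other $x_k$ vanish. By \eqref{eq:free}, $\eta_{k_0}\ge2\delta'$ for a constant $\delta'>0$. If $\eta_{k_0+i}\ge\eta(i/n)+\delta'$ for all $i<j$, then
\[
\eta_{k_0+j}\ge2\delta'+\frac1n\sum_{i<j}\Big(f_n\big(\eta(\tfrac in)+\delta'\big)-x(\tfrac{i+1}n)\Big)\ge2\delta'+\eta(j/n)-o(1),
\]
uniformly in $j$. By induction the plan is admissible for large $n$. Its value tends to $\cV(1-2\delta)$.

For the upper bound, take any admissible plan. Let $x(t)=x_{\lceil nt\rceil}$, and let $\eta(t)$ interpolate the values $\eta(k/n)=\eta_k$ linearly. Since $\eta'$ is bounded above, $\eta_{\lfloor ns\rfloor}\le\eta(s-1/n)+O(1/n)$ for $s\geq1/n$. Therefore, uniformly over plans and $t\leq1$,
\[
\eta(t)\le o(1)+\int_0^t(\eta(s)^\beta-x(s))\,ds.
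\]
Let $\zeta'=\zeta^\beta-x$ with $\zeta(0)=\delta$. For large $n$, the inequality $\zeta\ge\eta$ on $[0,t]$ implies $\zeta(t)\ge\eta(t)+\delta/2$. So $\zeta$ exists and is positive on $[0,1]$. A solution with $x=0$ rises from $0$ to $\delta$ in time $\delta^{1-\beta}/(1-\beta)$. Placing it before $\zeta$ gives
\[
\int_0^1x(t)^{1/r}\,dt\le\cV\big(1+\delta^{1-\beta}/(1-\beta)\big).
\]
Let $\delta\downarrow0$ in both bounds.
\end{proof}

We next turn to the case left open in \cite[Section 5]{RHRS}. Suppose that, for some $\alpha\in(0,1)$ and all large $y$,
\begin{equation}\label{eq:davies}
|H(y)/y-\alpha|\le\omega(y),\qquad\omega\text{ nonincreasing},\qquad\int^\infty\omega(y)\,\frac{dy}y<\infty.
\end{equation}
Davies' condition asks that $x^{-\psi(x)}\le x^\alpha\PP(Z_1>x)\le x^{\psi(x)}$ for large $x$, where $\psi$ is nonincreasing, $x^{\psi(x)}$ is nondecreasing and $\int^\infty\psi(e^{e^t})\,dt<\infty$. It places $\EE[Z_1\wedge x]$ between $x^{1-\alpha-\psi(x)}$ and $Cx^{1-\alpha+\psi(x)}$. By \eqref{eq:m}, it implies \eqref{eq:davies} with $\omega(y)=\psi(e^y)+C'/y$.

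The following limit was proved in \cite{RHRS} under additional hypotheses on $K$ and $L$. None of them is needed.

\begin{theorem}\label{thm:slow}
If \eqref{eq:davies} holds and $L$ is slowly varying, then $M_n\sim\sum_{k=1}^nL(\alpha^{-k})$ almost surely on survival.
\end{theorem}

\begin{proof}
Put $\ell_k=\Lambda(\alpha^{-k})$ and $\Sigma_n=\sum_{k\le n}\ell_k$. The sequence $\ell_k$ is nondecreasing and $\ell_{k+1}/\ell_k\to1$, so $\ell_n=o(\Sigma_n)$. For $z>y_*$, the sequence $H_{-k}(z)$ grows at least geometrically, so $\omega$ is summable along it. Hence $H_{-k}(z)\asymp\alpha^{-k}$. By \eqref{eq:budget} and \eqref{eq:anchor0}, admissible plans have $c_k\le H_{-k}(\overline y)$, and so $V_n\le(1+o(1))\Sigma_n$.

Conversely, choose $\eps\in(0,1)$ with $\alpha^kH_{-k}(\underline y)\ge8\eps$ for all $k$. Choose a large $k_0$ with $\sum_{k\ge k_0}\omega(\eps\alpha^{-k})\le\alpha/2$. Set $c_k=\eps\alpha^{-k}(n+1-k)^{-2}$ for $k>k_0$, and $c_k=0$ otherwise. Start \eqref{eq:capital} at $\underline y$ and put $z_k=\alpha^ky_k$. If $k>k_0$ and $z_{k-1}\ge\eps$, then \eqref{eq:davies} gives
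\[
z_k\ge z_{k-1}\big(1-\omega(\eps\alpha^{1-k})/\alpha\big)-\eps(n+1-k)^{-2}.
\]
By induction $z_k\ge4\eps-2\eps$, so the plan is admissible for large $n$.

For $j<n-k_0$ we have $c_{n-j}\ge\alpha^{-(n-\iota(j))}$, where $\iota(j)=j+\lceil\log_{1/\alpha}((j+1)^2/\eps)\rceil$. The map $\iota$ is strictly increasing, and the set $\mathcal N$ of nonnegative integers outside its range has density zero. Since $\ell_{n-i}$ is nonincreasing in $i$, summation by parts gives, for every $\delta>0$,
\[
\sum_{i\in\mathcal N,\,i<n}\ell_{n-i}\le\delta\Sigma_n+O(\ell_n).
\]
Hence $V_n\ge(1-o(1))\Sigma_n$. Theorem~\ref{thm:main} now gives the result under (F2).

The upper bound on $M_n$ does not use (F2). For the lower bound in general, fix $z$ with $L(z)\ge0$ and delete the edges leading to particles with marks below $z$. The remaining descendants of any particle form a BRW with nonnegative displacements, whose functions \eqref{eq:HL} are $H(\cdot+z)$ and $L(\cdot+z)$. These satisfy the same hypotheses. This BRW survives with positive probability, and $Z_n\to\infty$, so almost surely it survives for some particle. As $\Sigma_{n-k}\sim\Sigma_n$ for fixed $k$, the lower bound follows.
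\end{proof}

\section{BRW with displacements bounded above}\label{sec:bounded}

Suppose now that $x^*=\sup\{x:F(x)<1\}$ is finite. Put $W_v=x^*-X_v$, let $Q$ be the distribution function of these weights, and let
\[
T_n=nx^*-M_n=\min_{v\in D_n}\sum_{k=1}^nW_{v_k},
\]
with $T_n=\infty$ if $Z_n=0$. This is the first birth time in generation $n$ of an age-dependent branching process. It is nondecreasing in $n$.

\begin{assumption}\label{ass:Q}
There is $\gamma\in(0,\infty]$ such that $Q(\lambda w)/Q(w)\to\lambda^\gamma$ as $w\downarrow0$, for all $\lambda\in(0,1)$. Here $\lambda^\infty=0$.
\end{assumption}

This includes every law with a finite endpoint in a maximum domain of attraction. Let $J=-\log Q$, acting coordinatewise on vectors. For $y>y_*$ define
\[
t_n(y)=\inf\Big\{\sum_{k=1}^nw_k:\ w\in(0,\infty)^n,\ \cH(J(w))\le y\Big\}.
\]
Deleting the last entry of a plan does not increase $\cH$, so $t_n(y)$ is nondecreasing in $n$.

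Fix $y>y_*$ and write $t_n=t_n(y)$. Choose $w^\circ$ with $J(w^\circ)\le a(y)/2$. Then $H(J(w^\circ)+z)\le z-a(y)/2$ for $z\ge y$. Prefixing copies of $w^\circ$ shows that $t_n$ is finite and that
\begin{equation}\label{eq:level}
t_n(y')\le t_n\le t_n(y')+C(1+y'-y),\qquad y'\ge y,
\end{equation}
with $C$ independent of $n$ and $y'$. In particular, the choice of $y$ changes $t_n$ only by $O(1)$.

\begin{theorem}\label{thm:bounded}
Let Assumptions~\ref{ass:Z} and~\ref{ass:Q} hold, and suppose that $t_n\to\infty$. Then, almost surely on survival,
\[
\frac{T_n}{t_n}\longrightarrow\kappa_\gamma:=\begin{cases}\gamma\,e^{-1}\,\Gamma(1+\gamma)^{-1/\gamma},&\gamma<\infty,\\1,&\gamma=\infty.\end{cases}
\]
\end{theorem}

If $t_n$ is bounded, \eqref{eq:perc} shows that $T_n$ is bounded with positive probability. So the theorem covers every non-explosive process satisfying the two assumptions. The constant $\kappa_\gamma$ is the one found by Pemantle and Peres \cite{PP} for spherically symmetric trees, and the use of blocks of generations in our upper bound follows their approach.

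\begin{example}
Let the weights be standard exponential and $\PP(Z_1>x)\sim b/x$. Then $T_n\sim b^{-1}\log n$. Since $\kappa_1=1/e$, we must check that $t_n\sim(e/b)\log n$. Here $h(s)\sim bs\log(1/s)$, so at high levels the capital satisfies
\[
y_k-y_{k-1}=\log\big((b+o(1))\,y_{k-1}Q(w_k)\big).
\]
After a suitable bounded initial stretch, the choice $w_k=(e+\eps)/(bk)$ keeps $y_k\ge k$. This gives the upper bound.

Conversely, let $b'>b$ and $t=\sum w_k$. For a suitable $C$, the numbers $z_k=y_k+C$ satisfy $z_k-z_{k-1}\le\log(b'z_{k-1}w_k)\le b'z_{k-1}w_k/e$. Thus $z_k\le z_0e^{b't/e}$. Summing the first inequality and using Jensen's inequality gives $-y_0\le n\log(b'z_0e^{b't/e}t/n)$. Hence $t\ge(e/b'-o(1))\log n$.
\end{example}

The next lemma uses the infinite mean to remove weights that are not small.

\begin{lemma}\label{lem:split}
Let $\lambda,\bar w>0$. Let $\tilde J:(0,\infty)\to\mathbb{R}$ be bounded below, with $\tilde J(w)\ge J(\lambda w)$ for $w\le\bar w$. There is $R\ge0$ such that, for every $n$ and $w\in(0,\infty)^n$, some $w'\in(0,\lambda\bar w]^{n'}$ with $n'\ge n$ satisfies
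\[
\sum w'_i\le\lambda\sum w_i,\qquad\cH(J(w'))\le\cH(\tilde J(w))+R.
\]
\end{lemma}

\begin{proof}
Let $\tilde J\ge-D$ and $p=J(\lambda\bar w/2)$, and choose $R\ge0$ with $a(R)\ge2p+D$. Replace each $w_i\le\bar w$ by $\lambda w_i$, and each $w_i>\bar w$ by two entries equal to $\lambda\bar w/2$. For $z\ge0$ we have, in the two cases respectively,
\[
H(J(\lambda w_i)+z+R)\le H(\tilde J(w_i)+z)+R
\]
and
\[
H\big(p+H(p+z+R)\big)\le H(z+R-D)\le H(\tilde J(w_i)+z)+R.
\]
The claim follows by induction from the last entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}, lower bound]
Let $W_i$ be independent with distribution $Q$, and let $\hat Q$ be the distribution function of $\hat W_i=W_i\wedge1$. Fix $\lambda>1/\kappa_\gamma$. For all small $\eta>0$ we construct
\begin{itemize}
\item a bounded function $\tilde Q>0$ with $\tilde Q(w)\le Q(\lambda w)$ for small $w$,
\item a positive supermartingale $(\cE_j)$ with $\cE_0=1$,
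\item numbers $w_i\in(0,1]$, depending on $W_1,\dots,W_i$,
\end{itemize}
such that, with $\tilde J=-\log\tilde Q$,
\begin{equation}\label{eq:smooth}
\sum_{i\le j}\tilde J(w_i)\le\log\cE_j\quad(j\le n),\qquad(1-\eta)\sum_{i\le n}w_i\le\sum_{i\le n}W_i+\frac1\eta.
\end{equation}

\emph{The case $\gamma<\infty$.} Put $w_1=1$ and $w_{i+1}=(1-\eta)w_i+\eta\hat W_i$, and let
\[
\tilde Q(w)=\EE\big[(1-\eta+\eta\hat W_1/w)^{-\gamma/\eta}\big],\qquad\cE_j=w_{j+1}^{-\gamma/\eta}\prod_{i\le j}\tilde Q(w_i)^{-1}.
\]
Then $\tilde Q$ is bounded and $(\cE_j)$ is a martingale. The first part of \eqref{eq:smooth} holds because $w_{j+1}\le1$. The second follows by summing $\eta w_i=w_i-w_{i+1}+\eta\hat W_i$. Integration by parts and Potter's bound give, as $w\downarrow0$,
\[
\frac{\tilde Q(w)}{Q(w)}=\int_0^\infty\frac{\hat Q(wz)}{Q(w)}\,\frac{\gamma\,dz}{(1-\eta+\eta z)^{1+\gamma/\eta}}\longrightarrow\int_0^\infty\frac{\gamma z^\gamma\,dz}{(1-\eta+\eta z)^{1+\gamma/\eta}}.
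\]
As $\eta\downarrow0$, the last integral tends to $\int_0^\infty\gamma z^\gamma e^{\gamma(1-z)}dz=\kappa_\gamma^{-\gamma}<\lambda^\gamma$. So for small $\eta$ we have $\tilde Q(w)\le Q(\lambda w)$ for all small $w$.

\emph{The case $\gamma=\infty$.} Put $w_0=1$, $w_i=\max(\hat W_i,\eta w_{i-1})$ and $b=\sqrt\lambda>1$. Given the past, the event $\{b^l\eta w_{i-1}\le w_i<b^{l+1}\eta w_{i-1}\}$ has probability at most $\hat Q(b^{l+1}\eta w_{i-1})$. On that event this number is at most $\hat Q(bw_i)$. Therefore
\[
\EE\Big[\frac{w_{i-1}}{w_i\,\hat Q(bw_i)}\,\Big|\,W_1,\dots,W_{i-1}\Big]\le\sum_{l\ge0}\frac1{\eta b^l}=:C_0.
\]
Take $\tilde Q(w)=C_0\hat Q(bw)$ and $\cE_j=w_j^{-1}\prod_{i\le j}\tilde Q(w_i)^{-1}$. This is a supermartingale, and \eqref{eq:smooth} follows from $w_j\le1$ and $w_i\le W_i+\eta w_{i-1}$. Rapid variation gives $\tilde Q(w)\le Q(b^2w)$ for small $w$.

\emph{Conclusion.} Apply Lemma~\ref{lem:ville} with $k=0$, followed by Lemma~\ref{lem:postpone}. With probability at least $1-e^{-x}$, the vector $w$ associated with every $v\in D_n$ satisfies $\cH(\tilde J(w))\le x$. For $x\ge y+1$, Lemma~\ref{lem:split}, \eqref{eq:smooth} and \eqref{eq:level} then give
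\[
\PP\Big(t_n>\frac\lambda{1-\eta}\,T_n+Cx\Big)\le e^{-x},
\]
with $C$ independent of $n$ and $x$.

The sets $I_j=\{n:j\le t_n<j+1\}$ are finite intervals. Use the last bound at the first element of each nonempty $I_j$, with $x=2\log j$. The Borel--Cantelli lemma and the monotonicity of $T_n$ give $\liminf T_n/t_n\ge(1-\eta)/\lambda$. Let $\eta\downarrow0$ and $\lambda\downarrow1/\kappa_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}, upper bound]
Fix $\kappa>\kappa_\gamma$ and put $\phi_n(t)=\PP(T_n\le t)$. We first show that there are $C,\delta>0$ with
\begin{equation}\label{eq:posprob}
\phi_n(\kappa t_n+C)\ge\delta\qquad\text{for all }n.
\end{equation}
For $\gamma=\infty$ this follows from \eqref{eq:perc}, which gives $\phi_n(t_n+1)\ge e^{-y}$.

Let $\gamma<\infty$. Karamata's Tauberian theorem shows that the convolution powers of $Q$ satisfy
\[
\frac{Q^{*i}(zw)}{Q(w)^i}\longrightarrow\frac{\Gamma(1+\gamma)^iz^{i\gamma}}{\Gamma(1+i\gamma)}\qquad(w\downarrow0).
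\]
For $i=N$ and $z=N\kappa$, the $N$-th root of the limit tends to $(\kappa/\kappa_\gamma)^\gamma>1$ by Stirling's formula. So there are $N$, $\bar w$ and $B\ge1$ such that, for $w\le\bar w$, the functions
\[
\chi_i(x)=\frac{Q^{*i}(x)}{B\,Q(w)^i},\qquad0\le x\le N\kappa w,\quad0\le i\le N,
\]
are at most $1$, and $\chi_N(N\kappa w)\ge1/B$.

Suppose that $\phi_l(t)\ge s_0/B$ with $s_0\in[0,1]$, and define $s_i=h(Q(w)s_{i-1})$. We claim that $\phi_{l+i}(t+x)\ge s_i\chi_i(x)$ in the above range. This is clear for $i=0$. The branching property and the concavity of $h$ give the induction step:
\[
\phi_{l+i}(t+x)=h\big(\EE\phi_{l+i-1}(t+x-W_1)\big)\ge h\big(s_{i-1}Q(w)\chi_i(x)\big)\ge s_i\chi_i(x).
\]
In particular $\phi_{l+N}(t+N\kappa w)\ge s_N/B$. Now let $w\in(0,\bar w]^{n'}$ be constant on consecutive blocks of length $N$. Starting from $\phi_0(0)=1$ and treating the blocks from last to first, we obtain
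\begin{equation}\label{eq:blocks}
\phi_{n'}\Big(\kappa\sum w_i\Big)\ge B^{-1}e^{-\cH(J(w))}.
\end{equation}

Take a vector attaining $t_n$ within $1$, and modify it in four steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:split} with $\lambda=1$ and $\tilde J=J$, so that all entries are at most $\bar w$.
\item Sort the entries in decreasing order. By Lemma~\ref{lem:postpone} this does not increase $\cH(J(w))$.
\item Prefix fewer than $N$ copies of $\bar w$, so that the length is a multiple of $N$.
\item Replace each entry by the first entry of its block. By monotonicity this adds at most $N\bar w$ to the sum.
\end{enumerate}
The result has length at least $n$, sum at most $t_n+1+2N\bar w$, and $\cH(J(w))\le y+R+NJ(\bar w)$. So \eqref{eq:blocks} gives \eqref{eq:posprob}.

It remains to pass to an almost sure bound. The descendants of a particle reached through weights at most $1$ form a Galton--Watson tree with infinite mean. Almost surely on survival one of these trees is infinite, and its generation sizes grow at least geometrically. So for all large $j$, generation $\lfloor\sqrt j\rfloor$ contains at least $j$ particles of total weight at most $j^{2/3}$.

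Apply \eqref{eq:posprob} to their independent subtrees, with $n$ the last element of a nonempty $I_j$. All of them fail with conditional probability at most $(1-\delta)^j$. By the Borel--Cantelli lemma and monotonicity, $T_n\le\kappa(j+1)+C+j^{2/3}$ for all $n\in I_j$ and all large $j$. Let $\kappa\downarrow\kappa_\gamma$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
If $\beta=0$, then $\int_0^Tx\le T$. Jensen's inequality gives $\cV(T)=T$, attained by $x\equiv1$.

Let $\beta>0$. For $p>0$ put
\[
\varphi(p)=\sup_{x\ge0}(x^{1/r}-px)=(p_0/p)^{1/(r-1)},\qquad p_0=(r-1)^{r-1}r^{-r}.
\]
The supremum is attained at $x=-\varphi'(p)$, and $\inf_p(pu+\varphi(p))=u^{1/r}$. For $\lambda>0$ consider the region
\[
\Omega_\lambda=\{(\eta,p):\ \eta\ge0,\ p>0,\ p\eta^\beta+\varphi(p)\le\lambda\}.
\]
The substitution $\varphi(p)=\lambda z$ gives its area in terms of the beta function:
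\[
\int_0^\infty\Big(\frac{(\lambda-\varphi(p))_+}p\Big)^{1/\beta}dp=A\lambda^{1+r\theta},\qquad A=(r-1)\,p_0^{-\theta}\,\mathrm B\big((r-1)\theta,2+\theta\big).
\]
We show that
\begin{equation}\label{eq:dual}
\cV(T)=\max_{\lambda>0}\big(\lambda T-A\lambda^{1+r\theta}\big)=\frac{r\theta\,T}{1+r\theta}\Big(\frac T{(1+r\theta)A}\Big)^{1/(r\theta)}.
\end{equation}
This is continuous in $T$, and at $T=1$ it equals \eqref{eq:C}.

Take any pair $(x,\eta)$ as in the lemma, and let $\eta^*=\max\eta$. If $\eta^*=0$ then $x=0$ almost everywhere, so assume $\eta^*>0$ and put $\lambda=(\eta^*)^{\beta/r}$. For $0\leq\eta\le\eta^*$, the sections of $\Omega_\lambda$ are nonempty nested intervals with endpoints $p_-(\eta)\le p_+(\eta)$. For $p$ in the section at $\eta(t)$,
\begin{equation}\label{eq:fenchel}
x^{1/r}\le\varphi(p)+p(\eta^\beta-\eta')\le\lambda-p\eta'.
\end{equation}
Use $p=p_+(\eta)\wedge N$, with $N$ large, until $\eta$ first reaches $\eta^*$, and use $p=p_-(\eta)$ afterwards. Integrating and letting $N\to\infty$ gives
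\[
\int_0^Tx^{1/r}\,dt\le\lambda T-\int_0^{\eta^*}p_+\,d\eta+\int_{\eta(T)}^{\eta^*}p_-\,d\eta\le\lambda T-A\lambda^{1+r\theta}.
\]

For equality, take the maximising $\lambda$ in \eqref{eq:dual}. Follow the curve $p\eta^\beta+\varphi(p)=\lambda$ according to
\[
p'=-\beta p\eta^{\beta-1},\qquad\eta'=\eta^\beta+\varphi'(p),
\]
from $p=\infty$ to the point where $\varphi(p)=\lambda$. At both ends $\eta=0$. The time taken is $\int dp/(\beta p\eta^{\beta-1})$. This is the derivative of the area of $\Omega_\lambda$ with respect to $\lambda$, namely $(1+r\theta)A\lambda^{r\theta}=T$. The control $x=-\varphi'(p)$ is continuous on $[0,T]$ and gives equality in \eqref{eq:fenchel}. Its value is therefore $\lambda T-A\lambda^{1+r\theta}$.
\end{proof}

\end{document}
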